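\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\length{\operatorname{length}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[A short construction of complete holomorphic foliations]
{A short construction of complete holomorphic foliations on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32E10, 32M25; secondary 32E30, 32H02}
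\keywords{Stein manifold; complete holomorphic foliation; labyrinth}

\begin{abstract}
Alarc\'on and Forstneri\v c proved that a Stein manifold $X$ of dimension
$n>1$, with any Riemannian metric, carries a nonsingular holomorphic
foliation by closed complete leaves of dimension $k\in\{1,\ldots,n-1\}$
whenever $k\ge [n/2]$ or $TX$ has a trivial quotient of rank $n-k$.
We give a short proof. The labyrinths on which the theorem depends are
obtained by one repeated operation: cut a small slice off a convex set at
its point farthest from the origin. The proof shows that a generic
holomorphic submersion $X\to\C^{n-k}$ has complete fibres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a complex manifold $X$ with a Riemannian metric $\ggot$, which need
not be complete or Hermitian. All paths in this note are piecewise $C^1$.
A path $\gamma:[0,1)\to Y$ in a manifold $Y$ is {\em divergent} if no compact
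subset of $Y$ contains its image. A submanifold $Y\subset X$ is
{\em $\ggot$-complete} if all divergent paths in $Y$ have infinite
$\ggot$-length.

The subject began with Yang's question \cite{Yang} whether a bounded complex
submanifold of $\C^n$ can be complete for the Euclidean metric; its history
is told in \cite{AlarconSurvey}. Jones \cite{Jones} gave the first examples,
which were discs. Globevnik \cite{Globevnik2015,Globevnik2016} settled the
question in all dimensions. On the ball, and then on any pseudoconvex domain,
he found a holomorphic function which is unbounded on each divergent path of
finite length, so that its level sets are complete. Alarc\'on
\cite{Alarcon2022} brought in Forstneri\v c's theory of holomorphic
submersions \cite{Forstneric2003} and obtained nonsingular complete
foliations of the ball in every codimension. He also treated hypersurfaces
in Riemannian Stein manifolds. Our purpose is to give a simpler proof of the
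following general result of Alarc\'on and Forstneri\v c
\cite[Theorem 1.1]{AF}.

\begin{theorem}\label{th:main}
Let $\ggot$ be a Riemannian metric on a Stein manifold $X$ of dimension
$n>1$, and let $1\le k\le n-1$. Suppose that $k\ge\left[\frac n2\right]$, or
that there is a surjective complex vector bundle map
$TX\to X\times\C^{n-k}$, as is the case for every $k$ when $X$ is
parallelizable. Then $X$ carries a nonsingular holomorphic foliation by
closed $\ggot$-complete leaves of dimension $k$.
\end{theorem}

We deduce it from the next statement, in which the space of submersions has
the compact-open topology.

\begin{theorem}\label{th:generic}
Let $X$, $\ggot$, and $n$ be as above, and let $1\le q<n$. The space of
holomorphic submersions $X\to\C^q$ contains a dense $G_\delta$ set of maps
which are unbounded on every divergent path of finite $\ggot$-length.
\end{theorem}

The existence of such submersions is noted in \cite[Remark 2.4]{AF}.
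Genericity of this kind was proved for functions on pseudoconvex domains by
Charpentier and Kosi\'nski \cite{CK2021}.

Since Globevnik's work, completeness has been obtained from a
{\em labyrinth}. This is a compact set in a spherical shell which is
polynomially convex together with the inner ball, and which meets every short
path across the shell. The proof in \cite{AF} quotes the existence of
labyrinths, and this is where the difficulty of completeness lies. Their
construction by means of convex polytopes takes up most of
\cite{Globevnik2015}. The simplest earlier construction known to us is that
of Alarc\'on, Globevnik, and L\'opez \cite[Section 2]{AGL}, extended to
pseudoconvex domains in \cite{CK2020}. Its walls are flat balls tangent to
concentric spheres. They must block every radial direction and yet be
pairwise disjoint. This is arranged by a covering lemma, proved by induction
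on the dimension, which provides nets on the sphere at every scale, each
split into a fixed number of separated families. The radii of the walls are
then balanced against the spacing of the spheres.

We exchange the roles of walls and corridors. We whittle the outer ball down
by straight cuts, each of which removes a small slice at a point farthest
from the origin. The solid slices are the walls, and the flat cuts, slightly
thickened, are the corridors. Every cut is almost tangent to a sphere about
the origin, so a path confined to the corridors moves outwards very slowly.
Corridors are free to meet, so there is nothing to arrange. No covering lemma
is needed, and the number of cuts only has to be finite.

This construction (Lemma \ref{lem:slices}) is the contribution of the note.
Removing slices of small diameter is a familiar device from the theory of
dentable sets in Banach spaces \cite{NA,Rieffel}, and the use of Pythagoras'
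theorem to gain length at little radial cost goes back to Nadirashvili
\cite{Nadirashvili}. The rest of the proof follows the plan of
\cite{Globevnik2015,Globevnik2016,Alarcon2022,AF}, with the approximation
step modelled on \cite{Alarcon2022} and the passage to the limit replaced by
the Baire category argument of \cite{CK2021}. Like \cite{AF}, we use the
embedding theorem for Stein manifolds and Forstneri\v c's theorem on
submersions. The latter involves no metric. It supplies the nonsingular
foliations, whose existence Theorem \ref{th:main} asserts even when $\ggot$
is complete.

\section{Proofs of Theorems \ref{th:main} and \ref{th:generic}}
\label{sec:proof}

We begin with the labyrinth. Write $\B$ for the open unit ball of $\C^N$,
$\langle\cdot,\cdot\rangle$ for the Hermitian inner product, and $\length$
for Euclidean length.

\begin{lemma}\label{lem:slices}
For any $0<r<s$ and $M>0$ there are compact convex sets
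\[
  s\overline\B=K_1\supset K_2\supset\cdots\supset K_{m+1}\supset r\overline\B
  \quad\text{and}\quad
  \Gamma_j\subset K_j\setminus K_{j+1}\quad (j=1,\ldots,m)
\]
such that every path in $s\overline\B\setminus(\Gamma_1\cup\cdots\cup\Gamma_m)$
from $r\overline\B$ to the sphere $\{|z|=s\}$ has length greater than $M$.
\end{lemma}

\begin{proof}
Fix $a\in(r,s)$, and then $\eta\in(0,a-r)$ so small that
\begin{equation}\label{eq:eta}
  \eta^2+2\eta M<s^2-a^2.
\end{equation}
Start with $K_1=s\overline\B$. Given $K_j$, choose a point $p_j\in K_j$ of
largest norm. If $|p_j|<a$, stop. Otherwise put
\[
  \ell_j(z)=\eta^2+2\Re\langle z-p_j,p_j\rangle,
  \qquad K_{j+1}=K_j\cap\{\ell_j\le 0\}.
\]
Expanding $|p_j+(z-p_j)|^2$ gives
\begin{equation}\label{eq:identity}
  |z|^2=|p_j|^2-\eta^2+\ell_j(z)+|z-p_j|^2.
\end{equation}
As $|z|\le|p_j|$ on $K_j$, it follows that
\begin{equation}\label{eq:small}
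  |z-p_j|\le\eta\quad\text{for all } z\in K_j\cap\{\ell_j\ge0\}.
\end{equation}
Such points have norm at least $a-\eta>r$, so $K_{j+1}$ still contains
$r\overline\B$. For $i>j$ we have $\ell_j(p_i)\le0$, whence
$|p_i-p_j|\ge\eta^2/(2s)$. A ball cannot contain infinitely many points so
separated. The process therefore stops after some number $m\ge1$ of cuts,
with $K_{m+1}\subset a\B$.

Set $\delta=\eta^2/m$ and divide each slice into a corridor and a wall:
\[
  F_j=K_j\cap\{0\le\ell_j\le\delta\},\qquad
  \Gamma_j=K_j\cap\{\ell_j\ge\delta\}.
\]
These are compact convex sets, and
$\Gamma_j\subset K_j\setminus K_{j+1}\subset F_j\cup\Gamma_j$.
For $z,w\in F_j$, \eqref{eq:identity} and \eqref{eq:small} give
\begin{equation}\label{eq:slow}
\begin{split}
  |w|^2-|z|^2&=\ell_j(w)-\ell_j(z)+|w-p_j|^2-|z-p_j|^2\\
  &\le\delta+2\eta|w-z|.
\end{split}
\end{equation}

Let $\gamma:[0,1]\to s\overline\B$ be a path as in the statement. After
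discarding an initial arc and reparametrizing, we have
$a=|\gamma(0)|\le|\gamma(t)|$ for all $t$, and $|\gamma(1)|=s$. Then $\gamma$
misses $K_{m+1}$ and all the walls, so it lies in $F_1\cup\cdots\cup F_m$.
Put $t_0=0$. If $t_\nu<1$, one of the finitely many closed sets
$\gamma^{-1}(F_j)$ accumulates at $t_\nu$ from the right, and so contains
$t_\nu$. Let $t_{\nu+1}>t_\nu$ be its largest element. The path never returns
to this $F_j$, so no index $j$ is used twice and we reach $1$ in at most $m$
steps. Summing \eqref{eq:slow} over the pairs
$z=\gamma(t_\nu)$, $w=\gamma(t_{\nu+1})$ yields
\[
  s^2-a^2\le m\delta+2\eta\length(\gamma)=\eta^2+2\eta\length(\gamma).
\]
By \eqref{eq:eta}, $\length(\gamma)>M$.
\end{proof}

We shall use two classical facts. Every Stein manifold is biholomorphic to a
closed complex submanifold of some $\C^N$ \cite[Theorem 5.3.9]{Hormander}.
The union of two disjoint compact convex sets in $\C^N$ is polynomially
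convex; this is the simplest case of Kallin's lemma
\cite[Theorem 1.6.19]{Stout}. We also need the following result
\cite[Theorems I, II, and 2.5]{Forstneric2003}; for part (ii) in this form,
see also \cite[Theorem 2.1]{Alarcon2022}.

\begin{theorem}[Forstneri\v c]\label{th:F}
Let $X$ be a Stein manifold of dimension $n$, and let $1\le q<n$.
\begin{enumerate}[\rm (i)]
\item If $q\le\left[\frac{n+1}2\right]$, or if there is a surjective complex
vector bundle map $TX\to X\times\C^q$, then there is a holomorphic submersion
$X\to\C^q$.
\item Let $h$ be a holomorphic submersion to $\C^q$ from a neighbourhood of a
compact $\Oscr(X)$-convex set $K\subset X$. If $dh$ agrees near $K$ with a
surjective complex vector bundle map $TX\to X\times\C^q$, then $h$ is a
uniform limit on $K$ of holomorphic submersions $X\to\C^q$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:generic}]
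Regard $X$ as a closed complex submanifold of $\C^N$, exhausted by the compact
sets $X_i=X\cap i\overline\B$ $(i\in\N)$. In the Fr\'echet space of
holomorphic maps $X\to\C^q$, having rank $q$ at all points of $X_i$ is an open
condition. Hence the set $\Scal$ of submersions is a $G_\delta$ there, and so
it is a Baire space.

Choose $c_i>0$ such that $|v|_\ggot\ge c_i|v|$ for all vectors $v$ tangent to
$X$ at points of $X_{i+1}$. Apply Lemma \ref{lem:slices} with $r=i$, $s=i+1$,
and $M=1/c_i$, and put $L_i=X\cap(\Gamma_1\cup\cdots\cup\Gamma_m)$. Then
\begin{enumerate}
\item[$(*)$] every path in $X_{i+1}\setminus L_i$ from $X_i$ to
$\{|z|=i+1\}$ has $\ggot$-length greater than $1$.
\end{enumerate}
Since $L_i$ is compact, the set
\[
  \Ucal_i=\{f\in\Scal:\ |f|>i \text{ on } L_i\}
\]
is open in $\Scal$. We claim that every $f\in\Scal$ is a uniform limit on
$X_i$ of maps in $\Ucal_i$.

To see this, we put the slices back in the order $j=m,m-1,\ldots,1$. The
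compact convex sets $K_{j+1}$ and $\Gamma_j$ are disjoint, so
$X\cap(K_{j+1}\cup\Gamma_j)$ is $\Oscr(X)$-convex. Define $h=f$ near
$X\cap K_{j+1}$ and $h=f+b$ near $X\cap\Gamma_j$, where the constant
$b\in\C^q$ is so large that $|h|>i$ on $X\cap\Gamma_j$. As $dh=df$,
Theorem \ref{th:F}\,(ii) applies. It gives $\tilde f\in\Scal$ with
$|\tilde f|>i$ on $X\cap\Gamma_j$ which is as close to $f$ as we wish on
$X\cap K_{j+1}$. Replace $f$ by $\tilde f$ and pass to the next slice. The set
$K_{j+1}$ contains $X_i$ and the walls $\Gamma_{j+1},\ldots,\Gamma_m$ already
treated. So, if the approximations are close enough, the strict inequalities
on those walls persist, and the total change on $X_i$ is as small as we wish.
After $m$ steps the map lies in $\Ucal_i$, which proves the claim.

Consequently, $\bigcup_{i\ge i_0}\Ucal_i$ is open and dense in $\Scal$ for
every $i_0$. By Baire's theorem, the maps which belong to infinitely many
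$\Ucal_i$ form a dense $G_\delta$ set $\Gcal\subset\Scal$.

Let $f\in\Gcal$, and let $\gamma:[0,1)\to X$ be a divergent path on which $f$
is bounded. Since $X$ is closed in $\C^N$, the function $|\gamma|$ is
unbounded. For each integer $i>|\gamma(0)|$, let $\tau_i$ be the first time at
which $|\gamma|=i$. Infinitely many of these $i$ satisfy both $f\in\Ucal_i$
and $i>\sup|f\circ\gamma|$. For each of them the arc
$\gamma|_{[\tau_i,\tau_{i+1}]}$ lies in $X_{i+1}\setminus L_i$, so its
$\ggot$-length exceeds $1$ by $(*)$. The intervals $[\tau_i,\tau_{i+1}]$ have
disjoint interiors, and hence $\gamma$ has infinite $\ggot$-length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $q=n-k$. The condition $k\ge\left[\frac n2\right]$ means that
$q\le\left[\frac{n+1}2\right]$, so under either hypothesis
Theorem \ref{th:F}\,(i) shows that holomorphic submersions $X\to\C^q$ exist.
By Theorem \ref{th:generic}, one of them, say $f$, is unbounded on every
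divergent path of finite $\ggot$-length. The connected components of the
fibres of $f$ are closed submanifolds of dimension $k$, and they are the
leaves of a nonsingular holomorphic foliation. A divergent path in a leaf is
divergent in $X$ because the leaf is closed. As $f$ is constant along it, its
$\ggot$-length is infinite.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{th:generic} one may replace $\Scal$ by
$\Oscr(X)$, the condition $|f|>i$ by $\Re f>i$, and Theorem \ref{th:F} by the
Oka--Weil theorem. This gives a holomorphic function whose real part is
unbounded above on every divergent path of finite $\ggot$-length. Taking for
$X$ a pseudoconvex domain with the Euclidean metric, we obtain the functions
of Globevnik \cite{Globevnik2015,Globevnik2016} from Lemma \ref{lem:slices}
and classical tools alone.
\end{remark}

\end{document}
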